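\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bt}{\mathbf t}
\newcommand{\bd}{\mathbf d}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\E}{\mathrm E}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Res}{\operatorname{Res}}
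\newcommand{\Gr}{\mathrm{Gr}}

\title{Non-Abelian Localization for Grassmannians\\ via Rational Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Givental and Yan which produces values of the K-theoretic big J-function of a grassmannian from Weyl-invariant finite-difference operators. Their formula for the small J-function is obtained on the way. The geometric input consists of the birational invariance of the cohomology of the structure sheaf, and the filtration of a line bundle by the order of poles along a boundary divisor. The rest is a comparison of the poles of two explicit series.
\end{abstract}

\section{Introduction}

Quantum K-theory, founded by A.~Givental~\cite{WDVV} and Y.-P.~Lee~\cite{Lee}, assigns to a projective manifold the Euler characteristics of tautological sheaves on its moduli spaces of stable maps. In genus $0$, the permutation-invariant version of these numbers is collected in one generating function, the big J-function. For toric manifolds its range has an explicit $q$-hypergeometric parameterization~\cite{VIII}. Givental and X.~Yan~\cite[Theorem~4.1]{GY} carried this over to grassmannians. They apply Weyl-invariant finite-difference operators to a series attached to $(\CC P^{N-1})^n$, and prove that the results specialize to values of the big J-function of $\Gr_{n,N}$. The identity operator yields the small J-function \cite[Theorems~2.5 and~2.6]{GY}, which can also be approached through Quot schemes~\cite{Taipale} or quasimap wall-crossing~\cite{Wen,ZZ}.

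The proof in~\cite{GY}, and its extension to flag varieties~\cite{Yan}, rest on three earlier theorems. The first characterizes the big J-function through torus localization in the moduli spaces of stable maps~\cite{II}. The second describes the big J-function of the point~\cite{III}, and the third establishes its invariance under finite-difference operators~\cite{IV}. The last two come from the adelic characterization of quantum K-theory. To these one adds a computation of the Euler classes of multiple covers, which are matched with the residues of the series.

In this paper we prove the same results without any of these four ingredients. When the operator involves only the determinant of the tautological bundle, the series is the Euler characteristic of a line bundle on a space of stable maps. This line bundle differs from a tautological one by a boundary divisor, and the divisor only changes the input of the J-function. Over the field of equivariant parameters, every other series in the theorem is \emph{equal} to one of these.

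In Section~\ref{sec:state} we fix the notation and state the theorems.

In Section~\ref{sec:small} we compute the small J-function by comparing stable maps with the Quot scheme. This comparison is due to Givental and Lee~\cite{GL} for complete flags and to K.~Taipale~\cite{Taipale}, following~\cite{BCK}, for grassmannians. We shorten it by working with based maps, as A.~Braverman and M.~Finkelberg do in~\cite{BF}, so that the fixed points in the Quot scheme are isolated.

In Section~\ref{sec:tails} we treat the determinant. Given the small J-function, the statement proved there is a case of \cite[Theorem~2]{VIII}, where it is derived from the adelic characterization. Our direct proof uses divisor relations of the kind found by Lee and R.~Pandharipande~\cite{LP}. Related expansions along boundary divisors occur in~\cite{ZZ,ACHL}.

Section~\ref{sec:adm} contains an elementary lemma on series which are admissible in the sense of M.~Kontsevich and Y.~Soibelman. It is a variant of \cite[Theorem~9]{KS}, and its proof is a reduced form of the residue argument in~\cite{IV}.

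In Section~\ref{sec:nonab} we pass from the determinant to arbitrary operators. That divisor classes suffice after inverting the equivariant parameters is an idea of I.~Ciocan-Fontanine, B.~Kim and C.~Sabbah~\cite{CKS}. The two properties of poles which we use are modeled on the criteria (i) and (ii) of~\cite{GY}. We apply them, however, to two explicit series. Thus we never need to know that Gromov--Witten invariants obey them, nor what the recursion coefficients are.

Apart from the definitions and the Lefschetz fixed point formula, we quote only the classical facts (A)--(C) listed in Section~\ref{sec:small}.

\section{The big J-function of $\Gr_{n,N}$}\label{sec:state}

Let $X=\Gr_{n,N}$, $0<n<N$. Let $V$ be its tautological bundle, with K-theoretic Chern roots $P_1,\dots,P_n$, and let $T$ be the diagonal torus, with characters $\Lambda_1,\dots,\Lambda_N$. The ring $K=K^0_T(X)\otimes\QQ$ is a free $\QQ[\Lambda^\pm]$-module, spanned by symmetric Laurent polynomials in $P$. Its elements are determined by their restrictions to the fixed points $\alpha=\operatorname{Span}(e_{\alpha_1},\dots,e_{\alpha_n})$, where $P_i=\Lambda_{\alpha_i}$.

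A \emph{ground ring} is a $\QQ[\Lambda^\pm]$-algebra $R$ with Adams operations $\Psi^k$, $k\ge1$, which is complete with respect to an ideal $R_+$ such that $\Psi^k(R_+)\subset R_+^k$. The Novikov variable $Q$ lies in $R_+$. The operation $\Psi^k$ raises $Q$, $\Lambda_j$, and all the formal variables introduced below to the $k$th power. The non-equivariant theory is the case where $\Lambda_j=1$ in $R$.

The words ``Laurent polynomial'' and ``rational function'' are always meant modulo each power of the ideal. The denominators of our rational functions are products of binomials $1-\lambda q^r$, with $\lambda$ a character of $T$. Such a function $f$ is uniquely the sum of a Laurent polynomial $f_+$ and a function which is regular at $q=0$ and vanishes at $q=\infty$.

For a Laurent polynomial $\bt(q)$ with coefficients in $K\otimes_{\QQ[\Lambda^\pm]}R_+$, the big J-function is
\[
\cJ(\bt)=1-q+\bt(q)+\sum_{m,d}Q^d\,\ev_{0*}\left(\frac{\bt(L_1)\cdots\bt(L_m)}{1-qL_0}\right)^{S_m}.
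\]
The direct image is taken from the moduli space $X_{0,m+1,d}$ of stable maps. Here $L_i$ is the cotangent line at the $i$th marked point, and the coefficients of $\bt(L_i)$ are pulled back by $\ev_i$. When $\bt$ is a complex of sheaves graded by monomials in formal variables, the superscript denotes the $S_m$-invariant part, with Koszul signs. In general it denotes the average of the supertraces of permutations, each $k$-cycle carrying $\Psi^k$ of the coefficient from $R$ (see~\cite{I}). We write $\cL$ for the range of $\cJ$. Thus
\begin{equation}\label{eq:test}
f\in\cL\quad\Longleftrightarrow\quad f=\cJ(f_+-1+q).
\end{equation}

Put $[u]_k=\prod_{r=1}^k(1-q^ru)$ for $k\ge0$, and $[u]_k=\prod_{r=k+1}^0(1-q^ru)^{-1}$ for $k<0$. Then
\begin{equation}\label{eq:bracket}
[u]_{k+l}=[u]_k\,[q^ku]_l,\qquad [u]_k\,[u^{-1}]_{-k}=(-u)^kq^{\binom k2}\,\frac{1-q^ku}{1-u}.
\end{equation}
For $\bd\in\ZZ_{\ge0}^n$ write $|\bd|=\sum d_i$ and $Pq^{\bd}=(P_1q^{d_1},\dots,P_nq^{d_n})$, and set
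\[
J_{\bd}(P)=\frac{\prod_{i\ne i'}[P_i/P_{i'}]_{d_i-d_{i'}}}{\prod_{i=1}^n\prod_{j=1}^N[P_i/\Lambda_j]_{d_i}},
\qquad
\E(\tau)=\exp\sum_{k>0}\frac{\Psi^k\tau}{k(1-q^k)}.
\]
Let $\tau(x,q)$ be a Laurent polynomial in $x_1,\dots,x_n,q$ with coefficients in $R_+$, symmetric in $x$. Define
\[
I_\tau(P)=\sum_{\bd}Q^{|\bd|}J_{\bd}(P)\,\E\big(\tau(Pq^{\bd},q)\big).
\]
By \eqref{eq:bracket}, each term has at most simple poles on the diagonals $P_i=P_{i'}$. The sum with a fixed $|\bd|$ is symmetric in $P$, and hence \emph{has no poles on the diagonals}. Moreover, $\prod_i(1-uP_i)$ divides $\prod_j(1-u\Lambda_j)$ in $K[u]$. So $I_\tau$ is a $K$-valued rational function of $q$. Directly from the definition, for $\delta$ with coefficients in $R_+^k$, $k\ge1$,
\begin{equation}\label{eq:var}
(1-q)(I_{\tau+\delta}-I_\tau)\equiv\delta(P,q)\pmod{R_+^{k+1}}.
\end{equation}

\begin{Theorem}[{\cite[Theorems 2.5 and 2.6]{GY}; cf.~\cite{Taipale,Wen}}]\label{thm:small}
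The small J-function $\cJ(0)$ equals $(1-q)I_0$.
\end{Theorem}

\begin{Theorem}[{cf.~\cite{GY,Yan}}]\label{thm:big}
For every symmetric $\tau$, the series $(1-q)I_\tau$ lies in $\cL$. All points of $\cL$ are of this form.
\end{Theorem}

To state the theorem of Givental and Yan in its original form, introduce variables $Q_1,\dots,Q_n$, the ideal $\fm=(R_+,Q_1,\dots,Q_n)$, and the operators $\hat x_i=P_iq^{Q_i\partial_{Q_i}}$. Write $\bQ^{\ba}=\prod Q_i^{a_i}$. A finite-difference operator $D=\sum c\,\bQ^{\ba}\hat x^{\bb}$, with $c\in R[q^\pm]$, is \emph{small} if all its coefficients $c\,\bQ^{\ba}$ lie in $\fm[q^\pm]$. For such $D$ put
\[
H_D=\sum_{k>0}\frac{\sum\Psi^k(c)\,\bQ^{k\ba}\hat x^{k\bb}}{k(1-q^k)}.
\]
Let $\cP$ be the group generated by the operators $\exp(H_D+D')$ with $D,D'$ small. It contains both kinds of generators used in~\cite{GY}. (Another ordering of the factors in $D$ would change the $k$th numerator by a multiple of $1-q^k$, which is absorbed in $D'$.) Let $\cP^W$ be the subgroup of the elements invariant under simultaneous permutations of the $Q_i$ and the $P_i$.

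\begin{Theorem}[{\cite[Theorem 4.1]{GY}}]\label{thm:main}
For every $U\in\cP^W$, the series
\[
(1-q)\,U\sum_{\bd}\bQ^{\bd}\,\frac{\prod_{i\ne i'}[\Lambda_0P_i/P_{i'}]_{d_i-d_{i'}}}{\prod_{i,j}[P_i/\Lambda_j]_{d_i}}
\]
specializes at $Q_1=\dots=Q_n=Q$, $\Lambda_0=1$ to a point of $\cL$.
\end{Theorem}

\begin{Remark}\label{rem:univ}
Write $\tau=\sum_c\tau_cs_c(x,q)$, where the $s_c$ are fixed symmetric Laurent polynomials over $\QQ$, and $\tau_c\in R_+$. The sum may be assumed finite. By \eqref{eq:test}, the assertion $(1-q)I_\tau\in\cL$ is an identity between universal power series in $Q$ and the $\Psi^k\tau_c$. If $\tau_c$ is a sum of $r$ independent formal variables, then $\Psi^1\tau_c,\dots,\Psi^r\tau_c$ are power sums, and are algebraically independent. It therefore suffices to prove the assertion for
\[
\tau=\sum_c\epsilon_cs_c(x,q),\qquad R=\QQ[\Lambda^\pm][[Q,\epsilon_1,\epsilon_2,\dots]],
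\]
with finitely many formal variables $\epsilon_c$, and with repetitions among the $s_c$ allowed.
\end{Remark}

\section{Based maps and the small J-function}\label{sec:small}

We use the following facts.
\begin{itemize}
\item[(A)] For a homogeneous target, the moduli stacks of genus-$0$ stable maps are smooth, and their boundary is a divisor with normal crossings. Its branches correspond to the nodes, and the conormal line of a branch is the product of the two cotangent lines at the node~\cite{FP}.
\item[(B)] The Quot scheme of subsheaves $\cS\subset\CC^N\otimes\cO_{\CC P^1}$ of rank $n$ and degree $-d$ is smooth, projective and irreducible~\cite{Stromme}. Pl\"ucker coordinates define morphisms from it, and from the space of stable maps to $X\times\CC P^1$ of degree $(d,1)$, to the projective space of $\binom Nn$-tuples of polynomials of degree $\le d$. In the second case, a subcurve of degree $e$ lying over $z_0$ contributes the common factor $(z-z_0)^e$ \cite[Main Lemma]{EGW}.
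\item[(C)] If $\pi\colon Y'\to Y$ is proper and birational, $Y'$ is smooth, and $Y$ has at most finite quotient singularities, then $R\pi_*\cO_{Y'}=\cO_Y$ \cite[Section~5.1]{KM}.
\end{itemize}

Let $\CC^\times$ act on $\CC P^1$ so that the coordinate function $z$ has character $q$. Fix a $T$-fixed point $\alpha\in X$. Let $G_{m,d}$ be the stack of stable maps to $X\times\CC P^1$ of degree $(d,1)$, with $m$ marked points, such that the fiber of the curve over $z=\infty$ is one unmarked point, and this point is mapped to $\alpha$. The component which maps onto $\CC P^1$ is called \emph{main}. Since ${\rm GL}_N$ acts transitively on $X$, evaluation at $\infty$ is a locally trivial fibration, and its fiber $G_{m,d}$ inherits the properties in (A).

Let $A_d$ be the affine space of tuples in which the $\alpha$th polynomial is monic of degree $d$, and the others have smaller degree. By (B), $G_{m,d}$ is proper over $A_d\times\CC^m$. The coordinates on this affine space have positive degrees in $q$. Hence the $T\times\CC^\times$-equivariant Euler characteristic of a coherent sheaf on $G_{m,d}$ is a well-defined Laurent series in $q$, and is given by the fixed point formula.

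In a $\CC^\times$-fixed map, the main component is constant in $X$, and everything else is attached at $z=0$. So the fixed locus is $\ev_0^{-1}(\alpha)\subset X_{0,m+1,d}$. Its conormal bundle is $q+qL_0$, corresponding to moving the node and to smoothing it. The exceptions are $G_{0,0}=\mathrm{pt}$ and $G_{1,0}=\CC$, which account for the terms $1-q$ and $\bt(q)$ in $\cJ$. Therefore
\begin{equation}\label{eq:graph}
\cJ(\bt)|_\alpha=(1-q)\sum_{m,d\ge0}Q^d\,\chi\big(G_{m,d};\,\bt(L_1)\cdots\bt(L_m)\big)^{S_m}.
\end{equation}

\begin{Lemma}\label{lem:quot}
As virtual characters of $T\times\CC^\times\times S_m$,
\[
\chi(G_{m,d};\cO)=\chi(\CC^m;\cO)\sum_{|\bd|=d}J_{\bd}|_\alpha .
\]
\end{Lemma}

\begin{proof}
Let $Z_d$ be the preimage of $A_d$ in the Quot scheme. It consists of the subsheaves whose fiber at $\infty$ maps isomorphically onto $\alpha$. By (B) and homogeneity, $Z_d$ is smooth, and the maps $\CC P^1\to X$ are dense in it. Both $G_{m,d}$ and $Z_d\times\CC^m$ are proper over $A_d\times\CC^m$. They share a dense open set, that of the maps with smooth domain and distinct marked points. Take an equivariant resolution of its closure in the fiber product of the coarse space of $G_{m,d}$ with $Z_d\times\CC^m$. Applying (C) to the two projections gives $\chi(G_{m,d};\cO)=\chi(Z_d;\cO)\,\chi(\CC^m;\cO)$.

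The fixed points of $T\times\CC^\times$ in $Z_d$ are the sheaves $\cS=\bigoplus_i\cO(-d_i\cdot0)\,e_{\alpha_i}$ with $|\bd|=d$. The sheaf $\cS^\vee\otimes(\cO^N/\cS)$ is globally generated, so its twist by $-\infty$ has no $H^1$. Hence the tangent space at $\cS$ has the character
\[
\chi\big(\CC P^1;\ \cS^\vee\otimes(\CC^N-\cS)\otimes\cO(-\infty)\big).
\]
The character of $\cO(k\cdot0-\infty)$ is $q^{-1}+\dots+q^{-k}$ for $k\ge0$, and $-(1+q+\dots+q^{-k-1})$ for $k<0$. So a summand $u^{-1}\cO(k\cdot0-\infty)$ contributes the factor $1/[u]_k$ to the fixed point formula. The summands are $(u,k)=(P_i/\Lambda_j,\,d_i)$ with the sign $+$, and $(u,k)=(P_i/P_{i'},\,d_i-d_{i'})$ with the sign $-$. The product of their contributions is $J_{\bd}|_\alpha$.
\end{proof}

Setting $\bt=0$ in \eqref{eq:graph} and $m=0$ in the lemma proves Theorem~\ref{thm:small}.

\section{Rational tails}\label{sec:tails}

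\begin{Proposition}[{cf.~\cite[Theorem 2]{VIII}}]\label{prop:det}
If $\tau$ depends on $x$ only through the product $x_1\cdots x_n$, then $(1-q)I_\tau\in\cL$.
\end{Proposition}

\begin{proof}
By Remark~\ref{rem:univ} we may take $\tau=\sum_c\epsilon_c\,(x_1\cdots x_n)^{a_c}q^{b_c}$. Put $\Delta=\det V$ and $w_d=\sum_c\epsilon_c\Delta_\alpha^{a_c}q^{a_cd+b_c}$. This is the value of $\tau(Pq^{\bd},q)$ at $\alpha$ for every $\bd$ with $|\bd|=d$. The series $\E(w_d)$ is the character of the symmetric algebra of $w_d\otimes\CC[z]$, that is, $\E(w_d)=\sum_m\chi(\CC^m;w_d^{\otimes m})^{S_m}$. So Lemma~\ref{lem:quot} gives
\begin{equation}\label{eq:light}
I_\tau|_\alpha=\sum_{m,d}Q^d\,\chi\big(G_{m,d};\,w_d^{\otimes m}\big)^{S_m}.
\end{equation}
We will rewrite this sum in the form \eqref{eq:graph}. The summands of $w_d^{\otimes m}$ correspond to colorings of the marked points by the indices $c$. For a given coloring, let $a_i,b_i$ be the exponents at the $i$th point.

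\smallskip
\emph{Step 1: a divisor relation.} Every node of a curve in $G_{m,d}$ cuts off a \emph{tail}, the side which does not contain the main component. The \emph{type} $\theta=(M,e)$ of a tail consists of the set $M$ of its marked points and its degree $e$. Let $D_\theta\subset G_{m,d}$ be the divisor of the curves with a tail of type $\theta$. Let $\widetilde D_\theta$ be the divisor swept by these tails in the universal curve. Each such tail contributes to the degree of $\cO(\widetilde D_\theta)$ only on the two components which meet at its node: $-1$ on the inner one, and $+1$ on the outer one.

Let $\varphi$ be the universal map to $X$, and $\omega$ the relative dualizing sheaf. The line bundle $\varphi^*\Delta^a\otimes\omega^b$ has degree $-(ae+b)$ on a tail of degree $e$, and total degree $-(ad+2b)$. It follows that
\[
\varphi^*\Delta^a\otimes\omega^b\otimes\cO\Big((ad+2b)\,\infty-\sum_\theta(ae+b)\widetilde D_\theta\Big)
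\]
has degree $0$ on every component of every fiber. Since the fibers have genus $0$, this bundle is a pull-back from $G_{m,d}$. Its restrictions to the section $\infty$ and to the $i$th marked point are therefore canonically isomorphic. The tangent line at $\infty$ has character $q$, so this isomorphism reads
\[
\Delta_\alpha^aq^{ad+b}\;\cong\;\ev_i^*\Delta^a\otimes L_i^b\otimes\cO\Big(-\sum_{\theta:\ i\in M}(ae+b)D_\theta\Big).
\]
Multiplying over $i$, we identify each summand of $w_d^{\otimes m}$, compatibly with permutations, with its monomial in $\epsilon$ times
\begin{equation}\label{eq:twist}
\bigotimes_i\big(\ev_i^*\Delta^{a_i}\otimes L_i^{b_i}\big)\otimes\cO\Big(\sum_\theta k_\theta D_\theta\Big),\qquad k_\theta=-\sum_{i\in M}(a_ie+b_i).
\end{equation}
Only types with $M\neq\varnothing$ occur here, and from now on we consider only those. Two tails of the same such type would be nested, and the part of the curve between their nodes would be unstable. So a curve has at most one tail of each type. By (A), the divisors $D_\theta$ are then smooth and meet transversally.

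\smallskip
\emph{Step 2: the filtration.} Put
\[
\cN_\theta=\bigoplus_{j=1}^{k_\theta}\cO_{D_\theta}(jD_\theta)\quad\text{if }k_\theta\ge0,\qquad
\cN_\theta=\bigoplus_{j=k_\theta+1}^{0}\cO_{D_\theta}(jD_\theta)[-1]\quad\text{if }k_\theta<0.
\]
In the first case, filter $\cO(k_\theta D_\theta)$ by the order of the pole. In the second, replace it by the quasi-isomorphic complex $\cO\to\cO/\cO(k_\theta D_\theta)$, and filter the second term by the order of vanishing. In both cases the associated graded object is $\cO\oplus\cN_\theta$. By transversality, the tensor product over all $\theta$ has no higher Tor's, and its total filtration has the associated graded object $\bigotimes_\theta(\cO\oplus\cN_\theta)$. This filtration is compatible with permutations. So in \eqref{eq:light} we may substitute $\bigotimes_\theta(\cO\oplus\cN_\theta)$ for the last factor of \eqref{eq:twist}.

Write $\eta<\theta$ if $M_\eta\subset M_\theta$, $e_\eta\le e_\theta$ and $\eta\ne\theta$. Two tails of a curve are either nested or disjoint. Expanding the product, and grouping the non-zero terms by the set $A$ of their maximal types, we find
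\[
\bigotimes_\theta(\cO\oplus\cN_\theta)=\bigoplus_A\ \bigotimes_{\theta\in A}\Big(\cN_\theta\otimes\bigotimes_{\eta<\theta}(\cO\oplus\cN_\eta)\Big).
\]
Here $A$ runs over the collections of types with pairwise disjoint sets $M$, including the empty collection.

\smallskip
\emph{Step 3: tails become inputs.} The term indexed by $A$ lives on $\bigcap_{\theta\in A}D_\theta$. Cutting off the tails in $A$ identifies this stack with the fiber product, over $X^A$, of a space $G_{m',d'}$ and the spaces $X_{0,|M|+1,e}$ of the tails. Each tail leaves a new marked point on the remaining curve. By (A), $\cO(D_\theta)$ restricts to $(L\otimes L_0)^{-1}$, where $L$ is the cotangent line at this new point, and $L_0$ is the one on the tail. All the other factors associated with $\theta$, namely
\[
\cF_\theta=\bigotimes_{i\in M}\big(\ev_i^*\Delta^{a_i}\otimes L_i^{b_i}\big)\otimes\bigotimes_{\eta<\theta}(\cO\oplus\cN_\eta),
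\]
are pulled back from $X_{0,|M|+1,e}$. The map $\ev_0$ on this space is flat, by homogeneity. By base change and the K\"unneth formula, pushing forward to $G_{m',d'}$ leaves at the new marked point the insertion $\bt_\theta(L)$, where
\[
\bt_\theta(q)=\ev_{0*}\left(\frac{(qL_0)^{-k_\theta}-1}{1-qL_0}\,\cF_\theta\right).
\]
The fraction stands for the finite sum which defines $\cN_\theta$. Thus $\bt_\theta\in K[q^\pm]$. It depends on the colored type $\theta$, but not on $\alpha$ or on the rest of the curve.

It remains to sum over $m$, $d$, the colorings and $A$, and to take invariants. The stabilizer of a term permutes the marked points inside each tail, and permutes the $m'$ marked points of the remaining curve together with what is attached to them. We take invariants in these two stages. After the first stage, each of the $m'$ points carries the same input
\[
\bt(q)=\tau(P,q)+\sum_{s\ge1,\ e\ge0}Q^e\Big(\sum_{\text{colorings of }\{1,\dots,s\}}\epsilon_{c(1)}\cdots\epsilon_{c(s)}\,\bt_{(\{1,\dots,s\},e)}(q)\Big)^{S_s}.
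\]
Here the first term accounts for the original marked points outside the tails in $A$, and the unstable pair $(s,e)=(1,0)$ is omitted. The second stage turns \eqref{eq:light} into the sum in \eqref{eq:graph} for this $\bt$. As this holds for every $\alpha$, we get $(1-q)I_\tau=\cJ(\bt)$.
\end{proof}

\begin{Remark}
For example, let $X=\CC P^1$, $\Lambda_j=1$ and $\tau=\epsilon x^{-1}$. The coefficient of $\epsilon Q$ in $\bt$ comes from $X_{0,2,1}=\CC P^1\times\CC P^1$, where $L_0=\cO(-1,1)$ and $k_\theta=1$. It equals $q^{-1}\ev_{0*}\cO(1,0)=q^{-1}P^{-1}$. This is indeed the Laurent polynomial part of $q^{-1}P^{-1}/(1-qP)^2$, the coefficient of $\epsilon Q$ in $(1-q)I_\tau$.
\end{Remark}

\section{Admissible series}\label{sec:adm}

A series $F\equiv1\pmod\fm$, rational in $q$, equals $\E(\sigma)$ for a unique $\sigma\equiv0\pmod\fm$. By M\"obius inversion,
\begin{equation}\label{eq:log}
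\sigma=(1-q)\sum_{k>0}\frac{\mu(k)}k\,\Psi^k\log F .
\end{equation}
Following~\cite{KS}, we call $F$ \emph{admissible} if $\sigma$ is a Laurent polynomial in $q$. In this section the $P_i$ are any invertible elements of the ground ring with $\Psi^kP_i=P_i^k$, and all denominators are products of binomials $1-q^k$.

\begin{Lemma}[{cf.~\cite{IV,KS}}]\label{lem:adm}
The operators from $\cP$ take admissible series to admissible series.
\end{Lemma}

\begin{proof}
Put $\rho_\zeta(f)=\Res_{q=\zeta}f\,dq/q$. Let $\fa$ be the $\QQ$-vector space of the series $f\equiv0\pmod\fm$ which have at most simple poles at the roots of unity, and satisfy
\begin{equation}\label{eq:res}
\rho_\zeta(f)=r^{-2}\,\Psi^r\rho_1(f)\qquad\text{for every $\zeta$ of order $r$}.
\end{equation}
We claim that $e^f$ is admissible if and only if $f\in\fa$. If $f=\log\E(\sigma)$ with $\sigma$ a Laurent polynomial, then $\rho_\zeta(f)=-\sum_{l>0}\Psi^{rl}(\sigma|_{q=1})/(rl)^2$, which gives \eqref{eq:res}. Conversely, let $f\in\fa$ vanish modulo $\fm^j$, $j\ge1$. By \eqref{eq:res}, its residues at $\zeta\ne1$ vanish modulo $\fm^{j+1}$. So $f\equiv\sigma_j/(1-q)$ modulo $\fm^{j+1}$, for a Laurent polynomial $\sigma_j$ with coefficients in $\fm^j$. Subtracting $\log\E(\sigma_j)$ and iterating proves the claim.

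Now let $H=H_D+D'$. We show that $v(f):=e^{-f}H(e^f)$ lies in $\fa$ whenever $f$ does. We have
\[
e^{-f}\hat x^{\bb}(e^f)=P^{\bb}e^{g_{\bb}},\qquad g_{\bb}=f(q^{b_1}Q_1,\dots,q^{b_n}Q_n)-f(Q_1,\dots,Q_n).
\]
By \eqref{eq:res}, the coefficient of $\bQ^{\bd}$ in $f$ can have a pole at $\zeta$ only if $r$ divides all the $d_i$. Then the factor $q^{\bb\cdot\bd}-1$ cancels this pole. So $g_{\bb}$ is a Laurent polynomial, and $D'$ contributes no poles to $v(f)$. Put $\partial=\sum b_iQ_i\partial_{Q_i}$, so that $\partial\Psi^r=r\Psi^r\partial$. Then
\[
g_{rl\bb}|_{q=\zeta}=rl\,\partial\rho_\zeta(f)=l\,\Psi^r\partial\rho_1(f)=\Psi^r\big(g_{l\bb}|_{q=1}\big).
\]
A monomial $c\,\bQ^{\ba}\hat x^{\bb}$ of $D$ contributes $\sum_k\Psi^k(c\,\bQ^{\ba}P^{\bb})\,e^{g_{k\bb}}/k(1-q^k)$ to $v(f)$. This series has simple poles, and its residue at $\zeta$ is
\[
-\sum_{l>0}\frac{\Psi^{rl}\big(c|_{q=1}\bQ^{\ba}P^{\bb}\big)}{(rl)^2}\,\Psi^r\big(e^{g_{l\bb}}|_{q=1}\big).
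\]
This is $r^{-2}\Psi^r$ of its residue at $1$. Hence $v(f)\in\fa$.

Finally, $f_s=\log(e^{sH}e^f)$ satisfies $f_s=f+\int_0^sv(f_t)\,dt$. Since $H$ is small, the Picard iterations for this equation converge $\fm$-adically. Modulo each power of $\fm$ they are polynomials in $s$, and by induction their coefficients lie in $\fa$. Therefore $f_1\in\fa$.
\end{proof}

\section{Non-abelian localization}\label{sec:nonab}

By Remark~\ref{rem:univ}, it suffices to prove $(1-q)I_\tau\in\cL$ over $\QQ[\Lambda^\pm][[Q,\epsilon]]$. Since $K$ is free, the identity \eqref{eq:test} can be checked after extending the scalars. So let $R=\QQ(\Lambda)[[Q,\epsilon]]$, with $R_+$ its maximal ideal. The coefficients of $I_\tau|_\alpha$ are then ordinary rational functions of $q$ over the field $\QQ(\Lambda)$, and we study their poles in its algebraic closure.

\begin{Lemma}\label{lem:poles}
Let $\alpha$ be a fixed point.
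\begin{itemize}
\item[\rm(a)] For every symmetric $\tau$ we have $I_\tau|_\alpha=\E(\sigma)$, where $\sigma$ has no poles at roots of unity.
\item[\rm(b)] Let $\xi\neq0,\infty$ not be a root of unity. Either $I_\tau|_\alpha$ is regular at $\xi$ for all $\tau$, or its polar part at $\xi$ is $C\,Q^a\,I_\tau|_\beta(\xi)/(q-\xi)$. Here the constant $C$, the integer $a>0$ and the fixed point $\beta$ do not depend on $\tau$, and $I_\tau|_\beta$ is regular at $\xi$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $P_i=\Lambda_{\alpha_i}$.

(a) Take a new formal variable $y$. In $J_{\bd}$, replace each bracket $[u]_k$ by $[yu]_k$, except for the brackets $[P_i/\Lambda_{\alpha_i}]_{d_i}=[1]_{d_i}$. Denote the resulting deformation of $I_\tau|_\alpha$ by $I^y=\E(\sigma^y)$. We have $[yu]_k=\E(yqu\,q^k-yqu)$, and Euler's identity gives $\E(Q_i)=\sum_dQ_i^d/[1]_d$. Hence $I^y$ is the value at $Q_1=\dots=Q_n=Q$ of $e^{H_D}\,\E(Q_1+\dots+Q_n)$, where
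\[
D=\tau(\hat x,q)+yh(\hat x)-yh(P),\qquad h(x)=q\sum_{i\ne i'}\frac{x_i}{x_{i'}}-q\sum_i\sum_{j\ne\alpha_i}\frac{x_i}{\Lambda_j}.
\]
By Lemma~\ref{lem:adm} over the ground ring $R[[y]]$, the expansion of $\sigma^y$ in $y$ consists of Laurent polynomials in $q$.

On the other hand, \eqref{eq:log} shows that each coefficient of $\sigma^y$, as a series in $Q$ and $\epsilon$, has the form $p/(p_1p_2)$. Here $p\in\QQ(\Lambda)[y,q^\pm]$, $p_1$ is a product of binomials $1-q^k$, and $p_2$ is a product of binomials $1-y^kq^r\lambda$, with $k>0$ and with characters $\lambda\ne1$. Multiplying the expansion by $p_2$, we see that $p_1$ divides $p$. At $y=1$, the remaining denominator $p_2$ does not vanish at roots of unity.

(b) By \eqref{eq:bracket}, a pole at $\xi$ can come only from a factor $1-q^aP_i/\Lambda_j$ with $j\ne\alpha_i$ and $1\le a\le d_i$. The $\Lambda_j$ are independent, so at most one triple $(i,j,a)$ satisfies $\xi^a=\Lambda_j/\Lambda_{\alpha_i}$. Suppose that there is one, and that $i=1$. The terms with $d_1<a$ are regular at $\xi$. By the first identity in \eqref{eq:bracket}, the other terms add up to
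\[
Q^a\,J_{(a,0,\dots,0)}(P)\ I_\tau(q^aP_1,P_2,\dots,P_n).
\]
At $q=\xi$ the arguments of the last factor become $\Lambda_j,\Lambda_{\alpha_2},\dots,\Lambda_{\alpha_n}$. None of them is $\Lambda_{\alpha_1}$, so no binomial $1-q^rP_l/\Lambda_{j'}$ with $r>0$ vanishes there. Since $I_\tau$ has no poles on the diagonals either, the last factor is regular at $\xi$.

If $j=\alpha_l$ for some $l$, then the numerator of $J_{(a,0,\dots,0)}$ contains $1-q^aP_1/P_l$, and there is no pole. Otherwise $J_{(a,0,\dots,0)}$ has a simple pole. We take its residue for $C$, and $\operatorname{Span}(e_j,e_{\alpha_2},\dots,e_{\alpha_n})$ for $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:big}]
By Proposition~\ref{prop:det}, for the first assertion it is enough to find $\tau'$, depending on $x$ only through $x_1\cdots x_n$, with $I_{\tau'}=I_\tau$. The choice $\tau'=0$ works modulo $R_+$. Suppose that $I_{\tau'}\equiv I_\tau$ modulo $R_+^k$, and put
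\[
\delta_\alpha=(1-q)(I_\tau-I_{\tau'})|_\alpha\bmod R_+^{k+1}.
\]
Write $I_\tau|_\alpha=\E(\sigma)$ and $I_{\tau'}|_\alpha=\E(\sigma')$. Then $\sigma\equiv\sigma'$ modulo $R_+^k$, and so $\delta_\alpha\equiv\sigma-\sigma'$. By (a), $\delta_\alpha$ has no poles at roots of unity. By (b), its polar part at any other $\xi\ne0,\infty$ is a multiple of $Q^a(I_\tau-I_{\tau'})|_\beta(\xi)$, which lies in $R_+^{k+1}$. So each $\delta_\alpha$ is a Laurent polynomial in $q$.

The values $\Delta_\alpha=\Lambda_{\alpha_1}\cdots\Lambda_{\alpha_n}$ at different fixed points are distinct. Lagrange interpolation thus provides a polynomial $\delta$ in $x_1\cdots x_n$, with coefficients in $R_+^k[q^\pm]$, whose value at each $\Delta_\alpha$ is $\delta_\alpha$. By \eqref{eq:var}, $I_{\tau'+\delta}\equiv I_\tau$ modulo $R_+^{k+1}$. Passing to the limit in $k$, we obtain the required $\tau'$. This proves the first assertion, over all ground rings.

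For the second, let $R$ be arbitrary. Symmetric Laurent polynomials span $K$. So by \eqref{eq:var} we can solve $\big((1-q)I_\tau\big)_+=1-q+\bt$ for $\tau$, order by order, for any given $\bt$. By \eqref{eq:test}, $(1-q)I_\tau=\cJ(\bt)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Treat the $P_i$ as formal variables, and let $\phi(\bQ,P)=U(1)$. The operator $U$ is a series in the monomials $\bQ^{\ba}\hat x^{\bb}$, with coefficients independent of $P$. Hence, for $g$ independent of $Q_1,\dots,Q_n$,
\[
U(\bQ^{\bd}g)=\bQ^{\bd}g\;\phi(\bQ,Pq^{\bd}).
\]
By Lemma~\ref{lem:adm} over the completion of $R[P^\pm]$, we have $\phi=\E(\sigma)$, where $\sigma(\bQ,P,q)$ is a Laurent polynomial in $P$ and $q$. Since $U$ is $W$-invariant, so is $\phi$, and by \eqref{eq:log} so is $\sigma$. Consequently $\tau(x,q)=\sigma(Q,\dots,Q,x,q)$ is symmetric in $x$. The specialization $Q_i=Q$, $\Lambda_0=1$ commutes with the Adams operations. It therefore turns the series of the theorem into $(1-q)I_\tau$, which lies in $\cL$ by Theorem~\ref{thm:big}.
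\end{proof}

\end{document}
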